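\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{dfn}{Definition}[section]
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{cor}[dfn]{Corollary}

\begin{document}
\title{A short construction of the Meyer function for plane curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Kuno's theorems that, for every $d\ge 2$, the signature class
vanishes rationally on the mapping class group for plane curves of degree $d$, and that the
abelianization of this group is cyclic of order $\gcd(3,d)(d-1)^2$. The first comes from a
null-cobordism supplied by Sard's theorem, and the second from a single loop through the
Fermat curve.
\end{abstract}

\noindent \textbf{Introduction.}\\
Write $\Gamma_g$ for the mapping class group of a closed oriented surface of genus $g$.
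W.\ Meyer \cite{Me} showed that signatures of surface bundles over surfaces are governed by a
2-cocycle $\tau_g$ of $\Gamma_g$, which we recall in the Appendix. A rational 1-cochain
cobounding $\tau_g$, or a pull back of it, is called a \textit{Meyer function}. Meyer found
such functions on $\Gamma_1$ and $\Gamma_2$, and H.\ Endo \cite{E} constructed one on the
hyperelliptic mapping class group.

Y.\ Kuno \cite{Ku1} introduced a group $\Pi(d)$ attached to non-singular plane curves of
degree $d$, with a monodromy homomorphism $\rho\colon\Pi(d)\to\Gamma_g$. His main theorems say
that $\rho^*[\tau_g]$ is rationally trivial and that $H_1(\Pi(d);\mathbb{Z})$ is cyclic of order
$\gcd(3,d)(d-1)^2$. Together they give a unique Meyer function on $\Pi(d)$. The aim of this note
is to prove both theorems, for all $d\ge 2$, in a simpler way. They appear below as
Theorems \ref{thm:4-1} and \ref{thm:4-2}.

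The proof in \cite{Ku1}, like its generalization in \cite{Ku2}, builds a cochain from
signatures of fibrations over disks. To make these fibrations and the cobordisms between them
smooth, it finds the tangent spaces of the discriminant locus and removes a bad subset of
codimension two. The abelianization is then obtained from the Chern numbers of a Lefschetz pencil.

Our argument rests on two observations. First, the total space of a family of non-singular
ternary forms over a closed surface is a boundary: extend the family over a handlebody and
perturb it generically. No information about the singular members is needed for this.
Second, everything else that we need from the discriminant is contained in the linking
number of the loop $e^{i\theta}x^d+y^d+z^d$, which is found by solving two binomial equations.

There are other approaches to these results. One can identify $[\tau_g]$ with a multiple of the
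first Miller--Morita--Mumford class or of the Hodge class, using the Hirzebruch signature theorem,
and then compute that class. For holomorphic fibrations with $d\ge 4$, a Riemann--Roch
computation of this kind is made by M.\ Enokizono \cite{En}. The order in Theorem \ref{thm:4-2}
agrees with that of a Picard group computed by A.\ Arsie and A.\ Vistoli
\cite[Theorem 5.1, with $r=1$, $n=2$]{AV}, and M.\ L\"onne \cite{Lo} has given a full presentation
of the fundamental group of the discriminant complement. The proof below uses none of these
results. It involves no characteristic classes and does not assume the degree of the discriminant.

Several ingredients are borrowed. Working first in the vector space of forms and then descending
to $\Pi(d)$ is Kuno's plan. Producing cobordisms as transverse zero sets is the method of
R.\ Thom \cite{T}. The linear perturbation of the Fermat polynomial in section 2 is that of
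A.\ Hefez and F.\ Lazzeri \cite{HL}, and is also used in \cite{Lo}. Correcting a cochain by a
homomorphism so that it descends to a quotient goes back to Meyer; see \cite[section 2.3]{Ku3}.

\section{Definitions}
Fix $d\ge 2$ and put $g=\frac12(d-1)(d-2)$. Let $V$ be the vector space of complex forms of
degree $d$ in $x,y,z$. We call $p\in\mathbb{P}^2$ a singular point of $F\in V$ if the three partial
derivatives of $F$ vanish at $p$. By Euler's identity, a point $[1:y:z]$ is singular exactly when
$(y,z)$ is a critical point of $F(1,y,z)$ with critical value $0$. Let $\widetilde{D}\subset V$ be
the set of forms having a singular point, and set
$$U=V\setminus\widetilde{D},\qquad Y=U/\mathbb{C}^*.$$
Thus $Y$ is the space of non-singular plane curves of degree $d$. The action
$(A\cdot F)(v)=F(A^{-1}v)$ of $GL(3;\mathbb{C})$ on $V$ induces an action of $PGL(3)$ on $Y$.
Following \cite{Ku1}, \textit{the mapping class group for plane curves of degree $d$} is
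$$\Pi(d)=\pi_1\bigl(EPGL(3)\times_{PGL(3)}Y\bigr).$$
The tautological family of curves over $Y$ is equivariant, so it defines a family over this
Borel construction. Its monodromy is denoted by $\rho\colon\Pi(d)\to\Gamma_g$.

We take the Fermat form $F_0=x^d+y^d+z^d$ as base point, and let $\chi$ be the composite of the
natural homomorphisms
$$\pi_1(U)\stackrel{\chi_1}{\longrightarrow}\pi_1(Y)\stackrel{\chi_2}{\longrightarrow}\Pi(d).$$
Then $\tilde{\rho}=\rho\circ\chi$ is the monodromy of the family
$\{(F,p)\in U\times\mathbb{P}^2\ ;\ F(p)=0\}$ over $U$.

Let $\gamma_x\in\pi_1(U)$ be the class of the loop $e^{i\theta}x^d+y^d+z^d$, $0\le\theta\le2\pi$,
and define $\gamma_y$ and $\gamma_z$ in the same way. Put
$$a=\gamma_x^d,\qquad b=\gamma_x\gamma_y\gamma_z.$$

\begin{lem}
\label{lem:1-1}
The homomorphism $\chi$ is surjective. Its kernel is generated by $a$ and $b$, and $a^3$ is a
power of $b$.
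\end{lem}
\begin{proof}
We use the homotopy exact sequences of the principal bundles $U\to Y$ and
$EPGL(3)\times Y\to EPGL(3)\times_{PGL(3)}Y$. The groups $\mathbb{C}^*$ and $PGL(3)$ are connected.
Hence $\chi_1$ and $\chi_2$ are surjective, and their kernels are the images of
$\pi_1(\mathbb{C}^*)$ and $\pi_1(PGL(3))$ under the orbit maps.

The generator of $\pi_1(\mathbb{C}^*)$ gives the loop $e^{i\theta}F_0$. This represents $b$, as one
sees inside the torus $\{t_1x^d+t_2y^d+t_3z^d\ ;\ |t_j|=1\}\subset U$. The group $\pi_1(PGL(3))$ has
order 3 and is generated by ${\rm diag}(e^{-i\theta},1,1)$. Applied to $F_0$, this loop gives
$e^{id\theta}x^d+y^d+z^d$, which represents $a$. So $\ker\chi_1$ is generated by $b$,
$\ker\chi_2$ is generated by $\chi_1(a)$, and $\chi_1(a)^3=1$.
\end{proof}

\section{The discriminant locus}
Here we compute the class of $\gamma_x$ in $H_1(U;\mathbb{Z})$. The set $\widetilde{D}$ is Zariski
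closed, being the projection of a closed algebraic subset of $V\times\mathbb{P}^2$. It is irreducible,
being the image of $GL(3;\mathbb{C})\times L$, where $L$ is the linear space of forms singular at
$[1:0:0]$.

\begin{lem}
\label{lem:2-1}
Suppose that $F\in V$ has exactly one singular point, that this point is $[1:y_0:z_0]$, and that
$(y_0,z_0)$ is a non-degenerate critical point of $F(1,y,z)$. Then near $F$ the set $\widetilde{D}$
is a smooth hypersurface, transverse to the line $F+\mathbb{C}x^d$.
\end{lem}
\begin{proof}
By the implicit function theorem, there is an open neighborhood $N$ of $(y_0,z_0)$ in which
$G(1,y,z)$ has exactly one critical point for every $G$ near $F$. The corresponding critical value
$v(G)$ is holomorphic in $G$. Since $\mathbb{P}^2\setminus N$ is compact, forms near $F$ have no
singular point outside $N$. Hence $\widetilde{D}$ is given near $F$ by $v=0$. Finally,
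$v(F+tx^d)=t$.
\end{proof}

\begin{prop}
\label{prop:2-2}
There is an isomorphism $w\colon H_1(U;\mathbb{Z})\to\mathbb{Z}$ with
$$w(\gamma_x)=w(\gamma_y)=w(\gamma_z)=(d-1)^2.$$
In particular, $w(a)=d(d-1)^2$ and $w(b)=3(d-1)^2$.
\end{prop}
\begin{proof}
For $\alpha,\beta\ge0$ and $t\in\mathbb{C}$, consider
$$G_t=tx^d+y^d+z^d-d\,x^{d-1}\bigl(\alpha^{d-1}y+\beta^{d-1}z\bigr).$$
It has no singular point on the line $x=0$, because $y^d+z^d$ has no multiple root. The critical
points of $G_t(1,y,z)$ are the points $(\zeta\alpha,\eta\beta)$ with $\zeta^{d-1}=\eta^{d-1}=1$, and
they are non-degenerate when $\alpha,\beta>0$. The critical values are $t-t_{\zeta,\eta}$, where
$$t_{\zeta,\eta}=(d-1)(\zeta\alpha^d+\eta\beta^d).$$
Choose $\alpha>0$ small, and then $\beta>0$ much smaller, so that the $(d-1)^2$ numbers
$t_{\zeta,\eta}$ are distinct and $(d-1)(\alpha^d+\beta^d)<1$. By Lemma \ref{lem:2-1}, the
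holomorphic disk $\{G_t\ ;\ |t|\le1\}$ meets $\widetilde{D}$ in exactly $(d-1)^2$ points. At each of
them $\widetilde{D}$ is a smooth hypersurface transverse to the disk. As $\alpha$ and $\beta$ decrease
to $0$, the numbers $t_{\zeta,\eta}$ stay in the open unit disk. So the boundary of our disk is
freely homotopic to $\gamma_x$ in $U$.

In particular, the irreducible set $\widetilde{D}$ is a hypersurface. With $n=\dim_{\mathbb{C}}V$,
Alexander duality gives
$$H_1(U;\mathbb{Z})\cong H_2(V,U;\mathbb{Z})\cong H_c^{2n-2}(\widetilde{D};\mathbb{Z})\cong\mathbb{Z}.$$
The last step holds because the smooth locus of $\widetilde{D}$ is connected and its complement in
$\widetilde{D}$ has real dimension at most $2n-4$. The composite $w$ is the linking number with
$\widetilde{D}$ (cf.\ \cite[Chapter 4, section 1]{D}). Transverse holomorphic intersections count
positively, so $w(\gamma_x)=(d-1)^2$. Permuting the variables gives the same value for $\gamma_y$
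and $\gamma_z$.
\end{proof}

\section{The signature class on $\pi_1(U)$}
This section is independent of the previous one. For a closed connected oriented surface $B$ and a
smooth map $f\colon B\to U$, the set
$$E_f=\{(h,p)\in B\times\mathbb{P}^2\ ;\ f(h)(p)=0\}$$
is the total space of an oriented surface bundle over $B$ with monodromy $\tilde{\rho}\circ f_*$.

\begin{prop}
\label{prop:3-1}
The 4-manifold $E_f$ bounds a compact oriented 5-manifold. Hence ${\rm Sign}(E_f)=0$.
\end{prop}
\begin{proof}
Let $H$ be a handlebody with $\partial H=B$. Since $V$ is a vector space, $f$ extends to a smooth
map $\bar{f}\colon H\to V$. Take a smooth function $r\colon H\to[0,1]$ vanishing exactly on $B$. Then
$$s(h,p,G)=\bigl(\bar{f}(h)+r(h)G\bigr)(p)$$
is a smooth section of the pull back of the line bundle $\mathcal{O}(d)$ to
$H\times\mathbb{P}^2\times V$.

Let $(h,p,G)$ be a zero of $s$. If $h\notin B$, the derivative of $s$ in the direction of $V$ is
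surjective, because some form does not vanish at $p$. If $h\in B$, the derivative in the direction
of $\mathbb{P}^2$ is surjective, because $f(h)$ is non-singular. Therefore $M=s^{-1}(0)$ is a manifold
with boundary $E_f\times V$. It is oriented, since its normal bundle is a complex line bundle.

The projection $M\to V$ is proper, and is a submersion on $\partial M$. By Sard's theorem it has a
regular value. The fiber over that value is a compact oriented 5-manifold with boundary $E_f$.
\end{proof}

\begin{cor}
\label{cor:3-2}
There is a function $c\colon\pi_1(U)\to\mathbb{Q}$ with $\delta c=\tilde{\rho}^*\tau_g$.
\end{cor}
\begin{proof}
The group $H_2(U;\mathbb{Z})$ is generated by the classes $f_*[B]$ with $f$ as above, and it surjects
onto $H_2(\pi_1(U);\mathbb{Z})$ by Hopf's theorem \cite[II.5]{B}. By Meyer's formula (\ref{eq:meyer})
of the Appendix, $\tilde{\rho}^*[\tau_g]$ takes the value $\pm{\rm Sign}(E_f)=0$ on the image of
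$f_*[B]$. So it is zero in
$H^2(\pi_1(U);\mathbb{Q})={\rm Hom}(H_2(\pi_1(U);\mathbb{Z}),\mathbb{Q})$.
\end{proof}

\section{Main theorems}
We can now prove Theorems 4.1 and 4.2 of \cite{Ku1}.

\begin{thm}[Kuno]
\label{thm:4-1}
For every $d\ge2$, the class $\rho^*[\tau_g]$ is zero in $H^2(\Pi(d);\mathbb{Q})$.
\end{thm}

\begin{thm}[Kuno]
\label{thm:4-2}
For every $d\ge2$, the group $H_1(\Pi(d);\mathbb{Z})$ is cyclic. Its order is $3(d-1)^2$ if $3$
divides $d$, and $(d-1)^2$ otherwise. Consequently $H^1(\Pi(d);\mathbb{Q})=0$.
\end{thm}

Two cochains with the same coboundary differ by a homomorphism. So these theorems show that there
is exactly one function $\phi^d\colon\Pi(d)\to\mathbb{Q}$ with $\delta\phi^d=\rho^*\tau_g$. This is
\textit{the Meyer function for plane curves of degree $d$}.

\begin{proof}[Proof of Theorem \ref{thm:4-1}]
Take $c$ as in Corollary \ref{cor:3-2}, and regard $w$ as a homomorphism on $\pi_1(U)$. Adding a
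rational multiple of $w$ to $c$ does not change $\delta c$. Since $w(b)\neq0$, we may therefore
assume $c(b)=0$.

For $k\in\ker\chi$ and $u\in\pi_1(U)$, we have $\delta c(k,u)=\tau_g(1,\tilde{\rho}(u))=0$, that is,
\begin{equation}
\label{eq:add}
c(ku)=c(k)+c(u).
\end{equation}
In particular, $c$ restricts to a homomorphism $\ker\chi\to\mathbb{Q}$. It vanishes on $b$, hence on
$a^3$, hence on $a$. By Lemma \ref{lem:1-1} it vanishes on all of $\ker\chi$. Now (\ref{eq:add}) shows
that $c=\phi\circ\chi$ for a function $\phi\colon\Pi(d)\to\mathbb{Q}$. As $\chi$ is surjective,
$\delta\phi=\rho^*\tau_g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:4-2}]
By Lemma \ref{lem:1-1}, $H_1(\Pi(d);\mathbb{Z})$ is the quotient of $H_1(U;\mathbb{Z})$ by the classes
of $a$ and $b$. By Proposition \ref{prop:2-2}, this quotient is
$$\mathbb{Z}/\bigl(d(d-1)^2\mathbb{Z}+3(d-1)^2\mathbb{Z}\bigr)
=\mathbb{Z}/\gcd(3,d)(d-1)^2\mathbb{Z}.\qedhere$$
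\end{proof}

\section{Appendix}
We record the facts about $\tau_g$ that were used. Given $f_1,f_2\in\Gamma_g$, let $E(f_1,f_2)$ be the
oriented surface bundle of genus $g$ over a pair of pants with monodromies $f_1$, $f_2$ and
$(f_1f_2)^{-1}$ around the three holes. \textit{Meyer's signature cocycle} is
$$\tau_g(f_1,f_2)=-{\rm Sign}(E(f_1,f_2)).$$
This is the sign convention of \cite{Ku1}. The opposite one, used in \cite{Ku2,Ku3}, gives the same
theorems. The coboundary of a function $c$ on a group is $\delta c(u,v)=c(u)+c(v)-c(uv)$.

For $g=0$ the group $\Gamma_0$ is trivial and $\tau_0=0$. For $g\ge1$, Meyer \cite{Me} proved that
$\tau_g$ is a 2-cocycle with $\tau_g(1,f)=0$ for all $f$, and that it computes signatures in the
following sense \cite[Satz 1]{Me}. If $E\to B$ is a smooth oriented surface bundle of genus $g$ over
a closed connected oriented surface, with monodromy $m\colon\pi_1(B)\to\Gamma_g$, then
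\begin{equation}
\label{eq:meyer}
\langle m^*[\tau_g],[B]\rangle=\pm{\rm Sign}(E),
\end{equation}
where the sign depends only on conventions. This formula holds for arbitrary surface bundles, and
expresses the additivity of the signature when $B$ is cut into pairs of pants.

\end{document}
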